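\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cS}{\mathcal S}
\newcommand{\bK}{\mathbf K}

\title{Jordan permutation groups and limits of $D$-relations\\ with prescribed local actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $2^{\aleph_0}$ $\omega$-categorical structures whose automorphism groups are primitive Jordan groups which preserve a limit of $D$-relations, preserve no Steiner system and none of the classical linear or treelike relations, and are pairwise non-isomorphic as topological groups. The same Fra\"iss\'e construction gives $2^{\aleph_0}$ pairwise non-conjugate maximal-closed groups of this kind, infinitely many of which come from finitely homogeneous NIP structures. All of this also holds for limits of betweenness relations.
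\end{abstract}

\section{Introduction}

Let $G$ be a transitive permutation group on $X$. A subset $Z$ with more than one element is a {\em Jordan set} if the elements of $G$ supported on $Z$ act transitively on it, and $G$ is a {\em Jordan group} if it has a Jordan set which is not accounted for by multiple transitivity. The finite primitive Jordan groups have been classified (see \cite{neumann}). The infinite ones are far more varied, and for these one asks instead which structures the group can preserve. Adeleke and Macpherson \cite{AM96} gave the following answer.

\begin{thm}\label{class}
An infinite primitive Jordan group which is not highly transitive preserves one of the following.
\begin{enumerate}[(i)]
\item A Steiner system.
\item A linear order, circular order, linear betweenness relation or separation relation.
\item A semilinear order, general betweenness relation, $C$-relation or $D$-relation.
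\item A limit of Steiner systems, of betweenness relations, or of $D$-relations.
\end{enumerate}
\end{thm}

Type (iv) is defined by a property of the group rather than by an invariant relation, and is understood mainly through examples. Call a permutation group a {\em strict limit group for $D$-relations} if it is a primitive Jordan group which preserves a limit of $D$-relations and no structure of types (i)--(iii). Strict limit groups for betweenness relations are defined in the same way.

The first groups of type (iv) were found by Adeleke \cite{Ad95,Ad13}. Bhattacharjee and Macpherson \cite{BM} built an $\omega$-categorical structure $M_B$ whose automorphism group is a strict limit group for betweenness relations. The main theorem of Almazaydeh and Macpherson \cite{AlM} gives such a structure $M_D$ for $D$-relations. Almazaydeh, Braunfeld and Macpherson \cite{ABM} then proved that $M_B$ and $M_D$ are NIP, that they become homogeneous in a suitable finite relational language, and that their groups are maximal-closed in the symmetric group. Bradley-Williams and Truss \cite{BWT} obtained $2^{\aleph_0}$ limits of betweenness relations, none of them $\omega$-categorical. As far as we know, $M_B$ and $M_D$ are the only $\omega$-categorical examples in the literature. Our main theorem is as follows.

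\begin{thm}\label{main}
The following hold both for $D$-relations and for betweenness relations.
\begin{enumerate}[(i)]
\item There are $2^{\aleph_0}$ $\omega$-categorical structures whose automorphism groups are strict limit groups and are pairwise non-isomorphic as topological groups.
\item There are $2^{\aleph_0}$ pairwise non-conjugate maximal-closed subgroups of $\Sym(\mathbb N)$ which are strict limit groups. Each is the automorphism group of a $3$-uniform hypergraph.
\item Infinitely many of the groups in (ii) are automorphism groups of NIP structures which are homogeneous in a finite relational language, and in particular $\omega$-categorical.
\end{enumerate}
\end{thm}

We deduce this from a construction which takes arbitrary permutation groups as input.

\begin{thm}\label{general}
Fix either $D$-relations or betweenness relations. Let $\bK$ be a non-empty countable family of closed permutation groups, each of countable degree at least $3$. There is a countable homogeneous structure $M(\bK)$ whose automorphism group $G(\bK)$ is a strict limit group, such that:
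\begin{enumerate}[(a)]
\item the permutation group $G(\bK)$ determines, up to permutation isomorphism, which groups occur in $\bK$;
\item if $\bK$ is finite and its members are oligomorphic, then $M(\bK)$ is $\omega$-categorical;
\item if the members of $\bK$ are full symmetric groups of distinct degrees, then $G(\bK)$ is maximal-closed.
\end{enumerate}
\end{thm}

These results limit how far Theorem~\ref{class} can be sharpened. A maximal-closed group is the full automorphism group of every non-trivial structure which it preserves. So no countable list of structures can take the place of type (iv), and no finite list will do even for oligomorphic groups. Moreover, the groups in \cite{BM,AlM,BWT} all preserve a ternary relation $L$ which selects one point from each $3$-set, and Problems 6.1 and 6.2 in the arXiv version of \cite{AlM} propose to restate type (iv) in terms of structures modelled on these. The groups in (c) induce $\Sym(3)$ on some $3$-sets, so they preserve no such relation.

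Section 2 collects definitions. In Section 3 we introduce a class of finite structures, called stacks, and prove an amalgamation theorem. Section 4 describes the Fra\"iss\'e limit and shows how to recover it from a hypergraph. In Section 5 we find Jordan sets and prove the two theorems, and Section 6 lists some questions.

The recursive definition of a stack, with its special branches, is adapted from the trees of $B$-sets and of $D$-sets in \cite{BM,AlM}, as is the division of one-point extensions into two types. The new ingredient is a second sort of ramification point, at which the recursion stops and a member of $\bK$ acts on the branches. Prescribing local actions on a tree is an idea of Burger and Mozes \cite{BuMo}. Our class is closed under substructure, and we obtain Jordan sets by back-and-forth rather than through the wreath products of \cite{BM,AlM}; no result of those two papers is assumed. The use of \cite{AM96} to prove maximality follows \cite{BoM,KS,ABM}. That $\Sym(\mathbb N)$ has $2^{\aleph_0}$ non-conjugate maximal-closed subgroups was shown by Agarwal and Kompatscher \cite{AK}, using Henson digraphs.

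\section{Definitions}

Groups act on the right. We write $G_{(Y)}$ and $G_{\{Y\}}$ for the pointwise and setwise stabilisers of $Y$. A Jordan set $Z\subseteq X$ is {\em proper} unless $|X\setminus Z|=k$ is finite and $G$ is $(k+1)$-transitive; a Jordan group is a transitive group with a proper Jordan set. A group is {\em $2$-primitive} if it is $2$-transitive and a point stabiliser is primitive on the remaining points. It is {\em oligomorphic} if it has finitely many orbits on $n$-tuples for each $n$. A countably infinite structure is $\omega$-categorical exactly when its automorphism group is oligomorphic. A closed proper subgroup of $\Sym(X)$ is {\em maximal-closed} if it lies in no other closed proper subgroup. For these notions from model theory, and for Fra\"iss\'e's theorem, see \cite{hodges}.

A {\em Steiner $n$-system} ($n\geq2$) is a family of at least two blocks, all of the same size greater than $n$, such that any $n$ points lie in exactly one block. Following \cite{AN}, general betweenness relations, $C$-relations and $D$-relations are given by the following axioms.
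\begin{itemize}
\item[(B1)] $B(x;y,z)\to B(x;z,y)$.
\item[(B2)] $B(x;y,z)\wedge B(y;x,z)\leftrightarrow x=y$.
\item[(B3)] $B(x;y,z)\to B(x;y,w)\vee B(x;w,z)$.
\item[(B4)] $\neg B(x;y,z)\to(\exists w\neq x)(B(w;x,y)\wedge B(w;x,z))$.
\item[(C1)] $C(x;y,z)\to C(x;z,y)$.
\item[(C2)] $C(x;y,z)\to\neg C(y;x,z)$.
\item[(C3)] $C(x;y,z)\to C(x;w,z)\vee C(w;y,z)$.
\item[(C4)] $x\neq y\to C(x;y,y)$.
\item[(D1)] $D(x,y;z,w)\to D(y,x;z,w)\wedge D(z,w;x,y)$.
\item[(D2)] $D(x,y;z,w)\to\neg D(x,z;y,w)$.
\item[(D3)] $D(x,y;z,w)\to D(u,y;z,w)\vee D(x,y;z,u)$.
\item[(D4)] $x\neq z\wedge y\neq z\to D(x,y;z,z)$.
\end{itemize}
A $D$-relation is {\em proper} if for all distinct $x,y,z$ there is $w\neq z$ with $D(x,y;z,w)$. The relations in Theorem~\ref{class} are understood to be non-trivial, that is, to hold of some tuple of distinct points.

\begin{mydef}[{\cite[Definition 2.1.9]{AM96}}]\label{limit}
An infinite Jordan group $(G,X)$ preserves a {\em limit of $D$-relations} if there are a linear order $J$ without least element and subsets $Y_i\subseteq X$ ($i\in J$), with $Y_i\supsetneq Y_j$ for $i<j$, such that the groups $H_i=G_{(X\setminus Y_i)}$ satisfy the following.
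\begin{enumerate}[(i)]
\item $H_i$ is transitive on $Y_i$, with a unique maximal congruence $\sigma_i$, which is non-trivial.
\item $H_i$ induces on $Y_i/\sigma_i$ a Jordan group which is $2$-transitive, is not $3$-transitive, and preserves a $D$-relation.
\item The sets $Y_i$ cover $X$.
\item $\bigcup_i H_i$ is a Jordan group on $X$ which is $2$-primitive and not $3$-transitive.
\item If $i<j$ then $\sigma_i|_{Y_j}\subseteq\sigma_j$.
\item The intersection of the $\sigma_i$ is equality.
\item For each $g\in G$ there is $i_0$ such that for every $i<i_0$ there is $j$ with $Y_i^g=Y_j$ and $g^{-1}H_ig=H_j$.
\item Each point stabiliser $G_x$ preserves a $C$-relation on $X\setminus\{x\}$.
\end{enumerate}
For a {\em limit of betweenness relations}, one asks in (ii) for a general betweenness relation.
\end{mydef}

Of the definition of a limit of Steiner systems (\cite[Definition 2.1.10]{AM96}, reproduced in \cite{BoM}) we need only the following consequence. If $(H,X)$ preserves such a limit, then for some $n\geq3$ it is $n$-transitive but not $(n+1)$-transitive, and there are sets $X_1\subseteq X_2\subseteq X$ such that:
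\begin{itemize}
\item for $i=1,2$, the group $H_{\{X_i\}}$ is $(n-1)$-transitive on $X_i$ and preserves a Steiner $(n-1)$-system on it;
\item $X_1$ lies in a block of the system on $X_2$, and $X\setminus X_1$ is a Jordan set for $H$.
\end{itemize}
We use one case of the classification, in the form in which it is quoted in \cite{KS}.

\begin{thm}[{\cite[Theorem 1.0.2]{AM96}}]\label{three}
An infinite $3$-transitive Jordan group which is not highly transitive preserves a separation relation, a $D$-relation, a Steiner system, or a limit of Steiner systems.
\end{thm}

\section{Stacks of marked trees}

Fix a family $\bK=((K_t,N_t):t\in\Theta)$ as in Theorem~\ref{general}, so that $K_t$ is closed in $\Sym(N_t)$. A {\em $t$-pattern} on a finite set $P$ is a $K_t$-orbit of injections $P\to N_t$. Patterns restrict to subsets. We treat the two kinds of limit together, referring to them as the {\em $D$-case} and the {\em $B$-case}.

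A {\em tree} on a finite set $P$, where $|P|\geq3$, is a finite graph-theoretic tree with leaf set $P$ and no vertex of degree $2$. Its other vertices are {\em ramification points}. Deleting a ramification point $r$ partitions $P$ into the {\em branches} at $r$. Three leaves lie in distinct branches at exactly one ramification point, where we say that they {\em meet}.

\begin{mydef}
A tree is {\em marked} if each ramification point has been assigned one of the following two sorts.
\begin{enumerate}[(i)]
\item A {\em terminal} point has a {\em type} $t\in\Theta$ and a $t$-pattern on its set of branches.
\item At an {\em open} point, at most one branch is {\em special}, and the others are {\em ordinary}.
\end{enumerate}
In the $B$-case, a special branch must consist of a single leaf. A marked tree is {\em degenerate} if it has just one ramification point, and this point is open and has no special branch. By convention, a set of at most two elements carries one marked tree, which is degenerate.
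\end{mydef}

In the $D$-case we call every edge {\em free}. In the $B$-case an edge is {\em free} unless it joins a ramification point to its special leaf.

A marked tree on $P$ induces one on each $Q\subseteq P$. Its ramification points are those at which at least three branches intersect $Q$, and all markings are inherited. Inducing is transitive, and a degenerate tree induces only degenerate trees.

A {\em layer} $\lambda$ on a finite set $A$ is a non-degenerate marked tree whose leaves are pairwise disjoint non-empty subsets of $A$, called {\em directions}. Their union is the {\em support} $Y_\lambda$, and $\sigma_\lambda$ is the corresponding equivalence relation on $Y_\lambda$. We identify a branch with the union of its directions. For $A'\subseteq A$, the {\em trace} $\lambda|A'$ is the marked tree induced on the directions which intersect $A'$, each replaced by its intersection with $A'$. We say that $\lambda$ is {\em visible} on $A'$ if this trace is non-degenerate. A layer on a collection of disjoint non-empty subsets of $A$ will be regarded as a layer on $A$, by taking unions.

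\begin{mydef}
The only {\em stack} on a set of at most two elements is the empty set. A {\em stack} on a finite set $A$ with $|A|\geq3$ is a set of layers
$$\cS=\{\rho\}\cup\bigcup_r\cS_r.$$
Here the {\em root} $\rho$ is a layer whose directions are all the singletons of $A$, the index $r$ runs over the open points of $\rho$, and $\cS_r$ is a stack on the set of ordinary branches at $r$, called the stack {\em above} $r$.
\end{mydef}

Since $\rho$ is non-degenerate, there are fewer than $|A|$ ordinary branches at $r$, so the recursion terminates. The decomposition is unique: $\rho$ is the only layer with $|A|$ directions, and three points from distinct directions of a member of $\cS_r$ meet at $r$. We order $\cS$ by making $\rho$ least, ordering each $\cS_r$ recursively, and making members of different $\cS_r$ incomparable. The first two facts below follow by induction, and the third holds in any tree.
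\begin{itemize}
\item[(S1)] If $\lambda<\mu$, there is a unique open point $r(\lambda,\mu)$ of $\lambda$ such that every direction of $\mu$ is a union of ordinary branches at $r(\lambda,\mu)$.
\item[(S2)] The layers below a given one form a chain. If $\lambda$ and $\mu$ are incomparable, there is $\kappa$ below both with $r(\kappa,\lambda)\neq r(\kappa,\mu)$.
\item[(S3)] Let $r\neq r'$ be ramification points of $\kappa$. The branch $V$ at $r$ leading to $r'$ and the branch $V'$ at $r'$ leading to $r$ satisfy $V\cup V'=Y_\kappa$. In particular $V$ contains every branch at $r'$ except $V'$. We call $V,V'$ the {\em facing} branches.
\end{itemize}

\begin{lem}\label{restrict}
Let $\cS$ be a stack on $A$.
\begin{enumerate}[(i)]
\item If $A'\subseteq A$, the traces of the layers visible on $A'$ form a stack $\cS|A'$ on $A'$. Taking traces is an order isomorphism from the set of these layers onto $\cS|A'$.
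\item If $\cS'$ is a stack on $A$ and $\cS\subseteq\cS'$, then $\cS=\cS'$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are by induction on $|A|$. For (i) we may assume $|A'|\geq3$. Let $A'_r$ be the set of ordinary branches at $r$ which intersect $A'$. A member of $\cS_r$ is visible on $A'$ exactly when it is visible on $A'_r$, and in that case $r$ is a ramification point of $\rho|A'$. If $\rho$ is visible on $A'$, then $\cS|A'$ has root $\rho|A'$, with $\cS_r|A'_r$ above each of its open points $r$. Otherwise the points of $A'$ lie in distinct ordinary branches at a single $r$, and $\cS|A'$ is $\cS_r|A'_r$ under the bijection $A'\to A'_r$.

For (ii), the two stacks have the same root, and $\cS_r\subseteq\cS'_r$ for each $r$.
\end{proof}

We view stacks as relational structures, with one $n$-ary symbol for each stack on $\{1,\dots,n\}$. The substructure of $\cS$ on $A'$ is then $\cS|A'$. Thus stacks form a class closed under substructure, with countably many isomorphism types. A stack on three points consists of just one layer.

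\subsection{One-point extensions}

A {\em fork} is a marking of a ramification point with three named branches, together with a stack on these branches if all three are ordinary. In that case we call the fork {\em ordinary}. Let $\cS$ be a stack on $A$, where $|A|\geq2$, and let $T$ be its root (a single edge if $|A|=2$). A point $x$ can be added in the following ways.

\medskip\noindent{\bf Type I.} A new root is placed below $\cS$.
\begin{enumerate}[(a)]
\item {\em Star extension.} The new root has one ramification point, which is open with special branch $\{x\}$. The stack above it is $\cS$.
\item {\em Splitting} of $a\in A$, for $|A|\geq3$. The new root has two ramification points. The first is open, with ordinary branches $\{a,x\}$ and $\{b\}$ for $b\in A\setminus\{a\}$, and has $\cS$ above it (with $\{a,x\}$ in place of $a$). The second has branches $\{a\}$, $\{x\}$ and $A\setminus\{a\}$, and carries a fork.
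\end{enumerate}

\noindent{\bf Type II.} The leaf $x$ is attached to $T$ in one of the following places. The remaining ramification points keep their markings and the stacks above them.
\begin{enumerate}[(a)]
\item At a new ramification point on a free edge, carrying a fork.
\item At a terminal point, with an extension of the pattern.
\item As the special branch at an open point which had none.
\item As an ordinary branch at an open point $r$, with a one-point extension of $\cS_r$.
\end{enumerate}
In the $B$-case the forks must respect the rule on special branches, and if $|A|=2$ the fork must not be ordinary. Subject to this, each operation gives a stack which restricts to $\cS$.

\begin{lem}\label{onepoint}
Every one-point extension of $\cS$ is of Type I or Type II. If $|A|=2$ it is of Type II(a).
\end{lem}

\begin{proof}
The case $|A|=2$ is clear, so let $|A|\geq3$ and let $\rho$ be the root of the extension. If $\rho$ is visible on $A$, then $\rho|A=T$ and the extension is of Type II. Otherwise the points of $A$ lie in distinct ordinary branches at some point $r$ of $\rho$, and the stack above $r$ induces $\cS$. If $x$ has its own branch at $r$, this branch is special, as $\rho$ is non-degenerate, and we have a star extension. If not, we have a splitting.
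\end{proof}

One example will be used several times. A {\em double fork} on $pq|uv$ is a stack on $\{p,q,u,v\}$ whose root has two ramification points, one adjacent to $p,q$ and the other to $u,v$, both carrying ordinary forks. The triples $(p,q,u)$ and $(p,q,v)$ then carry the same stack, as do $(u,v,p)$ and $(u,v,q)$. These two stacks can be prescribed independently.

\subsection{Amalgamation}

\begin{lem}\label{amalg}
Stacks on finite sets $A_1$ and $A_2$ which agree on $A_1\cap A_2$ extend to a stack on $A_1\cup A_2$.
\end{lem}

\begin{proof}
As the class is closed under substructure, it is enough to treat stacks $\cS_1$ on $A\cup\{x\}$ and $\cS_2$ on $A\cup\{y\}$, with $x\neq y$, which restrict to the same stack $\cS$ on $A$. We use induction on $|A|$. If $|A|\leq1$, any stack on $A\cup\{x,y\}$ will do. Assume $|A|\geq2$.

If $x\mapsto y$ is an isomorphism from $\cS_1$ to $\cS_2$ over $A$, split $x$ in $\cS_1$ and call the new point $y$. If $\cS_1$ arises from $\cS$ by an operation of Type I, apply the same operation to $\cS_2$; similarly with the roles exchanged. So assume that both extensions are of Type II, and that they are not isomorphic over $A$.

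Suppose that $x$ and $y$ are not attached at the same ramification point of $T$. Make both attachments, giving each ramification point the marking and the stack above it which it has in the relevant $\cS_i$. If $x$ and $y$ are attached on the same edge, we must order the two new points along it. The only constraint is in the $B$-case, where a new point whose special branch is a leaf $a\in A$ must be adjacent to $a$. This can be arranged unless both new points have the same special leaf $a$, and then the extensions are isomorphic over $A$.

Now suppose that both are attached at $r$. We make $\{x\}$ and $\{y\}$ two new branches at $r$. If $r$ is terminal, choose representatives $f_1,f_2$ of the two patterns which agree on the old branches. Since the extensions are not isomorphic over $A$, we have $f_1(x)\neq f_2(y)$, and we use the pattern of $f_1\cup f_2$. If $r$ is open, then for the same reason $x$ and $y$ are not both special. If one is special, use above $r$ the stack supplied by the other. If both are ordinary, amalgamate the two stacks above $r$ over $\cS_r$, by induction.
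\end{proof}

Let $M=M(\bK)$ be the Fra\"iss\'e limit of the class of stacks, and put $G=G(\bK)=\Aut(M)$. Every finite subset $A$ of $M$ carries a stack. Every finite extension of this stack embeds in $M$ over $A$, and every isomorphism between finite subsets extends to an element of $G$.

\subsection{Oligomorphicity of $M$}

\begin{prop}\label{olig}
Suppose that $\Theta$ is finite.
\begin{enumerate}[(i)]
\item If each $K_t$ is oligomorphic, then $M$ is $\omega$-categorical.
\item If $K_t=\Sym(N_t)$ for each $t$, then $M$ is NIP, and its reduct to the finitely many symbols of arity at most $8$ is homogeneous with automorphism group $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A finite set carries only finitely many stacks, so by homogeneity $G$ is oligomorphic.

(ii) Patterns now carry no information, so a layer is determined by its traces on sets of size at most $4$. Also, each layer is visible on some set of size at most $4$. Let $\cS,\cS'$ be stacks on $A$ which agree on all subsets of size at most $8$, and let $\lambda\in\cS$ be visible on $Z$, where $|Z|\leq4$. There is a unique $\lambda'\in\cS'$ with $\lambda'|Z=\lambda|Z$. If $|Z'|\leq4$, then $\lambda|(Z\cup Z')$ is the trace of some member of $\cS'$, which by uniqueness is $\lambda'$. Hence $\lambda=\lambda'$, and so $\cS=\cS'$. This proves the assertion about the reduct.

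Let $e(n)$ be the largest number of one-point extensions of a stack on $n$ points, and let $c$ be the number of forks, so $e(2)\leq c$. Consider a stack on $n\geq3$ points whose root has $n_r$ ordinary branches at the open point $r$. By Lemma~\ref{onepoint}, it has at most $(3c+1)n+\sum_r e(n_r)$ extensions. Here $2\leq n_r\leq n-1$, $\sum_r(n_r-2)\leq n-2$, and the sum has at most $n-2$ terms. By induction, $e(n)\leq c+(10c+3)(n-2)^2$. So there are $O(n^2)$ complete $1$-types over any $n$-element subset of $M$. If $M$ had the independence property, some formula $\varphi(x,\bar y)$ with $x$ a single variable would have it \cite[Chapter 2]{simon}. This would give, for every $m$, at least $2^m$ types over a set of at most $m|\bar y|$ points, which is impossible.
\end{proof}

\section{Analysing the Fra\"iss\'e limit}

\subsection{The layers of $M$}

For finite $A\subseteq A'\subseteq M$, Lemma~\ref{restrict} identifies the layers of the stack on $A$ with those layers of the stack on $A'$ which are visible on $A$. A {\em layer of $M$} is an element of the resulting direct limit. Its ramification points are likewise obtained as a direct limit, with their markings. Its support, directions and branches are subsets of $M$, the unions of their finite counterparts. The layers of $M$ form a partial order on which $G$ acts, and (S1)--(S3) remain true.

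A layer of $M$ has a trace on every finite set $A$, computed in any finite superset on which the layer is visible. The stack on $A$ consists of the traces of the layers visible on $A$, and distinct visible layers have distinct traces. For $|A|\geq3$, let $\rho(A)$ be the layer whose trace is the root. We say that $\lambda$ {\em separates} $A$ if the points of $A$ lie in distinct directions of $\lambda$.

\begin{lem}\label{root}
If $A$ is finite and $|A|\geq3$, then $\rho(A)$ is the greatest layer which separates $A$. It is the only layer which separates $A$ and is visible on $A$.
\end{lem}

\begin{proof}
The second assertion holds because only the root has $|A|$ directions. Suppose that $\lambda$ separates $A$. If $\lambda$ and $\rho(A)$ were incomparable, then by (S1) and (S2) three points of $A$ would meet at two different points of a lower layer. If $\rho(A)<\lambda$, the points of $A$ would lie in distinct ordinary branches at $r(\rho(A),\lambda)$, and $\rho(A)$ would not be visible on $A$. So $\lambda\leq\rho(A)$.
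\end{proof}

Call $A$ a {\em frame} for $\lambda$ if $\rho(A)=\lambda$. Every finite set separated by $\lambda$ extends to a frame. Any Type II extension of the stack on a frame is realised by a point of $M$, and the enlarged set is again a frame for $\lambda$. We describe this as {\em attaching} a point to $\lambda$. A $3$-set is {\em terminal of type $t$} if the ramification point of its stack is terminal of type $t$.

\begin{lem}\label{rich}
Let $\lambda$ be a layer of $M$.
\begin{enumerate}[(i)]
\item Each open point of $\lambda$ has a special branch and at least three ordinary branches.
\item If $t\in\Theta$ and $\lambda$ separates $\{u,v\}$, there is a terminal $3$-set $Z$ of type $t$ with $u,v\in Z$ and $\rho(Z)=\lambda$.
\item Every finite subset of $M$ is separated by some layer $\kappa<\lambda$.
\item Every direction of $\lambda$ is infinite.
\item If $\mu\neq\lambda$, then $Y_\mu\neq Y_\lambda$. Also, $\lambda\leq\mu$ if and only if each direction of $\mu$ is a union of directions of $\lambda$.
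\item If $\lambda$ separates $\{u,v,z\}$, then some layer $\mu>\lambda$ has a direction which contains $u$ and $v$ but not $z$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), attach points by II(c) and II(d). For (ii), the path from $u$ to $v$ in a frame contains a free edge, and we attach a point there with a terminal fork. For (iii) and (iv), take an arbitrarily large finite set $A$ on which $\lambda$ is visible. The root of a star extension of $A$ lies below $\lambda$ and separates $A$. Splitting $a\in A\cap Y_\lambda$ gives a new point in the direction of $a$.

(v) If $\lambda<\mu$, then $Y_\mu\subsetneq Y_\lambda$ by (S1) and (i). This settles both assertions for comparable layers. Suppose that $\lambda,\mu$ are incomparable. Take $\kappa$ as in (S2), and let $V,V'$ be the facing branches at $r(\kappa,\lambda)$ and $r(\kappa,\mu)$. At least two directions of $\mu$ lie in $V$. Since $V$ is either inside one direction of $\lambda$ or disjoint from $Y_\lambda$, these are not both unions of directions of $\lambda$. If $Y_\lambda=Y_\mu$, then $V$ intersects $Y_\lambda$, so $V\subseteq Y_\lambda$, and symmetrically $V'\subseteq Y_\mu$. Then $Y_\lambda=Y_\kappa$, contrary to $\kappa<\lambda$.

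(vi) Let $u,v,z$ meet at $r$, and work in a frame containing them. If the edge leaving $r$ towards $z$ is free, attach a point on it with an ordinary fork, and let $\mu$ be the layer above the fork. Otherwise $z$ is special at $r$, so $\{u,v,z\}$ is itself a frame. Attach two ordinary branches $p,q$ at $r$ so that the stack above $r$ is a double fork on $uv|pq$, and take $\mu=\rho(\{u,p,q\})$.
\end{proof}

For directions $p,q,u,v$ of $\lambda$, write $D_\lambda(p,q;u,v)$ if, in a frame representing them, the path from $p$ to $q$ is disjoint from the path from $u$ to $v$. This is a $D$-relation on $Y_\lambda/\sigma_\lambda$. It determines the ramification points and their branches: where $p,q,u$ meet, the branch containing $u$ consists of those $v$ with $D_\lambda(p,q;u,v)$. In the $D$-case it is proper, as one sees by attaching a point on the edge at a given leaf.

In the $B$-case, write $B_\lambda(x;y,z)$ if $x\in\{y,z\}$, or if the directions $x,y,z$ are distinct and $x$ is special where they meet. Contracting the non-free edges of a frame sends distinct leaves to distinct vertices and turns $B_\lambda$ into betweenness in a tree. So (B1)--(B3) hold. If $\neg B_\lambda(x;y,z)$, then the paths from $x$ to $y$ and from $x$ to $z$ share a free edge. A special leaf $w$ attached on this edge witnesses (B4). Thus $B_\lambda$ is a non-trivial general betweenness relation.

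\subsection{Automorphisms of $M$}

The orbits of $G$ on triples of distinct points correspond to the stacks on $\{1,2,3\}$. There are the terminal orbits, and three further orbits $L_1,L_2,L_3$, where in $L_i$ the $i$-th point is special.

\begin{lem}\label{prim}
The group $G$ is $2$-primitive and not $3$-transitive.
\end{lem}

\begin{proof}
There is only one stack on two points, so $G$ is $2$-transitive, and we have just seen that it is not $3$-transitive. Let $\sim$ be a $G_x$-invariant equivalence relation on $M\setminus\{x\}$, with $y_0\sim z_0$ and $y_0\neq z_0$. Given distinct $y,y'\neq x$, extend $\{y,y',x\}$ to a double fork on $yy'|xz$ in which $(x,y,z)$ and $(x,y',z)$ lie in the orbit of $(x,y_0,z_0)$. Then $y\sim z\sim y'$.
\end{proof}

\begin{lem}\label{local}
Let $r$ be a terminal point of type $t$ in a layer of $M$. The branches at $r$ can be identified with the elements of $N_t$ in such a way that the stabiliser $G_r$ induces a dense subgroup of $K_t$.
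\end{lem}

\begin{proof}
Consider the injections into $N_t$, defined on finite sets of at least three branches, which represent the pattern. Such a map extends to any further branch, since patterns are $K_t$-orbits and are compatible with restriction. It extends to cover any further element of $N_t$, by attaching a point as in II(b). Back-and-forth gives a bijection which represents all the patterns. The group induced by $G_r$ preserves each $K_t$-orbit on tuples, so lies in the closed group $K_t$.

Conversely, let $k\in K_t$ and let $P$ be a finite set of at least three branches. Choose a point in each branch of $P$ and of $P^k$. The map between these points given by $k$ is an isomorphism of stacks, each consisting of one layer. Any automorphism extending it fixes $r$ and agrees with $k$ on $P$.
\end{proof}

\subsection{Recovering the layers}

For non-empty $\Theta_0\subseteq\Theta$, let $E(\Theta_0)$ be the set of terminal $3$-sets with type in $\Theta_0$. The root of the stack on a $4$-set has one of three forms.
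\begin{itemize}
\item[(F1)] It has two ramification points. The four $3$-subsets then fall into two pairs, and the members of each pair are isomorphic.
\item[(F2)] It has one ramification point, which is terminal. All four $3$-subsets are then terminal of the same type.
\item[(F3)] It has one ramification point, with a special leaf. No $3$-subset containing that leaf is terminal.
\end{itemize}

\begin{prop}\label{recover}
Let $M'=M(\bK')$ be built in the same case as $M$, and let $h:M\to M'$ be a bijection taking $E(\Theta_0)$ to $E(\Theta'_0)$, for some non-empty sets of types $\Theta_0,\Theta_0'$. Then $h$ induces a bijection between the layers of $M$ and of $M'$. It preserves directions, ramification points and their branches, the sort of each ramification point, and special branches.
\end{prop}

\begin{proof}
We describe all these data in terms of $E=E(\Theta_0)$, by rules which do not depend on $\bK$ or $\Theta_0$.

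{\em Supports.} Let $Z\in E$, $\lambda=\rho(Z)$ and $s\notin Z$. We claim that $s\notin Y_\lambda$ if and only if $Z$ is the only member of $E$ inside $Z\cup\{s\}$. Consider the root of $Z\cup\{s\}$. In forms (F1) and (F2) there is a second member of $E$. Also $s\in Y_\lambda$, since either $\lambda$ is the root, or $\lambda$ lies above a point at which $s$ shares a branch with an element of $Z$. In form (F3) the special leaf must be $s$. So $Z$ is the only member of $E$, and $s\notin Y_\lambda$ by (S1). This proves the claim. By Lemma~\ref{rich}(ii),(v), the layers correspond bijectively to the supports obtained in this way, and we know $\rho(Z)$ for each $Z\in E$.

{\em Directions and visibility.} By Lemma~\ref{rich}(ii), $\lambda$ separates $\{u,v\}$ exactly when some $Z\in E$ with $\rho(Z)=\lambda$ contains $u$ and $v$. This gives the directions, and Lemma~\ref{rich}(v) then gives the order on layers. By Lemma~\ref{root}, we can now tell whether $\lambda$ is visible on a given set which it separates.

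{\em Trees.} Suppose that $\lambda$ separates $\{p,q,u,v\}$. We claim that $D_\lambda(p,q;u,v)$ holds if and only if $\lambda$ is visible on this set and some $\mu>\lambda$ has $p,q$ in one direction and $u,v$ in another. If $D_\lambda(p,q;u,v)$ holds, attach a point on the middle edge with an ordinary fork, and let $\mu$ be the layer above it. Conversely, given $\mu$, all four points lie in ordinary branches at $r(\lambda,\mu)$, and no branch there intersects both pairs. By visibility the four branches are not all distinct. So one pair shares a branch, and $D_\lambda(p,q;u,v)$ holds. Thus we recover $D_\lambda$, and with it the ramification points and branches.

{\em Markings.} By Lemma~\ref{rich}(i), a point $r$ of $\lambda$ is open exactly when $\lambda$ fails to be visible on some $3$-set which meets at $r$. A branch $U$ at an open point $r$ is special exactly when $\lambda$ is visible on every $3$-set which meets at $r$ and has a point in $U$.
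\end{proof}

\begin{cor}\label{iso}
If $G(\bK)$ and $G(\bK')$ are built in the same case and are isomorphic as permutation groups, then each member of $\bK$ is permutation isomorphic to a member of $\bK'$, and conversely.
\end{cor}

\begin{proof}
We first show that $L_1$ is the only orbit $O$ on triples of distinct points with the following property: for every finite $A$ there is $s$ such that $(s,u,v)\in O$ for all distinct $u,v\in A$. Star extensions show that $L_1$ has the property. The orbits $L_2$ and $L_3$ do not, as they cannot contain both $(s,u,v)$ and $(s,v,u)$. If a terminal orbit had it, then taking $A$ to be a non-terminal $3$-set would give a $4$-set with exactly three terminal $3$-subsets. This is excluded by (F1)--(F3).

A permutation isomorphism therefore preserves $L_1$, and so takes $E(\Theta)$ to $E(\Theta')$. By Proposition~\ref{recover} it matches up the terminal points and their branches. Now apply Lemma~\ref{local} and take closures.
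\end{proof}

\section{Proof of the main theorem}

\subsection{Finding a Jordan set}

Fix a layer $\nu$, a direction $W$ of $\nu$, and points $a,b$ such that $\rho(\{a,b,w\})=\nu$ for $w\in W$. Such points exist by Lemma~\ref{rich}(ii). The stack on $\{a,b,w\}$ does not depend on the choice of $w\in W$. An automorphism which fixes $a,b$ and sends some point of $W$ into $W$ must fix $\nu$, and so fixes $W$ setwise.

For $\kappa<\nu$ put $r_\kappa=r(\kappa,\nu)$. The set $W$ is a union of ordinary branches at $r_\kappa$, and $a,b$ lie in two further ordinary branches. Choose $s_\kappa$ in the special branch at $r_\kappa$. Then $s_\kappa\notin W$ and $\rho(\{s_\kappa,a,b\})=\kappa$.

For finite non-empty $F\subseteq W$, let $\Lambda(F)$ be the finite chain of layers $\kappa<\nu$ which are visible on $F\cup\{a,b\}$. Call a map $f:F\to W$ {\em admissible} if it is the restriction of some $g\in G$ which fixes $a$, $b$ and every member of $\Lambda(F)$. In this situation $g$ fixes $\nu$ and $W$, and $\Lambda(F^g)=\Lambda(F)^g=\Lambda(F)$. Hence $f^{-1}$ is admissible too.

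\begin{lem}\label{glue}
Let $f:F\to W$ be admissible, and let $C$ be a finite subset of $M\setminus W$ containing $a,b$. Then $h=f\cup{\rm id}_C$ is an isomorphism of stacks.
\end{lem}

\begin{proof}
Take $g$ as in the definition, and put $A=F\cup C$ and $A'=F^g\cup C$. By Lemma~\ref{restrict}(ii), it suffices to show that if $\mu$ is visible on $A$, then $h$ takes $\mu|A$ to the trace on $A'$ of some layer.

{\em Case 1: $\mu\geq\nu$.} Here $W$ lies inside one direction of $\mu$ or is disjoint from $Y_\mu$. So $h$ takes $\mu|A$ to $\mu|A'$.

{\em Case 2: $\mu<\nu$.} We again show that $h$ takes $\mu|A$ to $\mu|A'$. Both traces have $r_\mu$ as an open point. Each is obtained by joining at $r_\mu$ the branches inside $W$ and the branches outside $W$. The part outside $W$, which includes any special branch at $r_\mu$, is the same in both. The part inside $W$ can be read from the trace on $F\cup\{a,b\}$, respectively $F^g\cup\{a,b\}$. So it is enough to show that $g$ takes the first of these two traces to the second. If $\mu\in\Lambda(F)$ this is immediate, since $\mu^g=\mu$.

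If $\mu\notin\Lambda(F)=\Lambda(F^g)$, both traces are degenerate, so they are determined by the restrictions of $\sigma_\mu$ to $F$ and $F^g$. Let $\mu'$ be the least member of $\Lambda(F)\cup\{\nu\}$ above $\mu$. We claim that $\sigma_\mu$ and $\sigma_{\mu'}$ agree on $F$. By (S1), the first refines the second. Let $Z$ consist of $a$, $b$ and one point from each $\sigma_\mu$-class of $F$. Since $\mu$ separates $Z$ but is not visible on it, Lemma~\ref{root} gives $\mu<\rho(Z)$. Since $\nu$ is visible on $Z$, we have $\rho(Z)\leq\nu$. Thus $\rho(Z)\in\Lambda(F)\cup\{\nu\}$, so $\mu'\leq\rho(Z)$, and $\mu'$ separates $Z$. This proves the claim. The same argument applies to $F^g$, with the same $\mu'$. As $g$ fixes $\mu'$, it takes $\sigma_\mu|_F$ to $\sigma_\mu|_{F^g}$, as required.

{\em Case 3: $\mu$ and $\nu$ are incomparable.} Take $\kappa$ below both with $r'=r(\kappa,\mu)\neq r_\kappa$, and let $V,V'$ be the facing branches at $r_\kappa$ and $r'$. The branch $V'$ lies inside one direction of $\mu$ or is disjoint from $Y_\mu$. If $V\cap W=\emptyset$, then $W\subseteq V'$, and we finish as in Case 1.

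Otherwise $V\subseteq W$. Then $C\cap Y_\kappa\subseteq V'$, and all other branches at $r'$ lie in $W$. Since $\mu$ is visible on $A$, at least three branches at $r'$ intersect $A$, and these intersect $F\cup\{a\}$. So the trace of $\kappa$ on $F\cup\{a,b\}$ has the two ramification points $r_\kappa$ and $r'$. Hence $\kappa\in\Lambda(F)$, and $\kappa^g=\kappa$. Now $V^g\subseteq W$, so $C\cap Y_\kappa\subseteq(V')^g$ as well.

It follows that $\mu|A$ is obtained from $\mu|(F\cup\{a\})$ as follows. The points of $C\cap Y_\kappa$ go into the direction of $a$, or outside the support if $a$ is outside it, and the rest of $C$ goes outside the support. The same rule produces $\mu^g|A'$ from $\mu^g|(F^g\cup\{a\})$. Since $g$ fixes $a$, the map $h$ takes $\mu|A$ to $\mu^g|A'$.
\end{proof}

\begin{prop}\label{jordan}
Every admissible map extends to an element of $G_{(M\setminus W)}$. In particular, every direction of every layer is a proper Jordan set for $G$.
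\end{prop}

\begin{proof}
Let $f:F\to W$ be admissible, and let $x\in W$. Put
$$C=\{a,b\}\cup\{s_\kappa:\kappa\in\Lambda(F\cup\{x\})\}.$$
By Lemma~\ref{glue} and homogeneity, $f\cup{\rm id}_C$ extends to some $g'\in G$. This fixes $W$ setwise, and fixes each $\kappa\in\Lambda(F\cup\{x\})$, since $\kappa=\rho(\{s_\kappa,a,b\})$. So $g'$ restricts to an admissible extension of $f$ to $F\cup\{x\}$. Inverses of admissible maps are admissible, so back-and-forth gives a permutation of $W$ which is the union of a chain of admissible maps starting with $f$. Extend it by the identity outside $W$. By Lemma~\ref{glue} the result is an automorphism.

If $w,w'\in W$, then $\Lambda(\{w\})=\emptyset$ and $(a,b,w)\mapsto(a,b,w')$ is an isomorphism. So $w\mapsto w'$ is admissible, and $W$ is a Jordan set. It is proper because its complement is infinite.
\end{proof}

By Lemma~\ref{rich}(iii),(iv), we obtain the following.
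\begin{itemize}
\item[$(\dagger)$] If $F$ is finite and $x\notin F$, then some infinite Jordan set for $G$ contains $x$ and is disjoint from $F$.
\end{itemize}

\begin{lem}\label{dense}
If $g\in G$ and $A\subset M$ is finite, then some automorphism supported on a single direction agrees with $g$ on $A$.
\end{lem}

\begin{proof}
We may assume $|A|\geq2$. Put $P=A\cup A^g$, and extend the stack on $P$ by two new points $a,b$ as follows. The root $\kappa$ has two ramification points, both open with no special branch. The first has branches $\{a\}$, $\{b\}$ and $P$, and has a single layer $\nu$ above it. The second has as branches $\{a,b\}$ and the singletons of $P$. Above it we place the star extension of the stack on $P$, with $\{a,b\}$ special.

Realise this extension in $M$, and let $W$ be the direction of $\nu$ containing $P$. The stacks on $A\cup\{a,b\}$ and $A^g\cup\{a,b\}$ arise from $A$ and $A^g$ by the same recipe, so $g|_A\cup{\rm id}_{\{a,b\}}$ is an isomorphism. Any automorphism extending it fixes the common root $\kappa$. Since $\Lambda(A)=\{\kappa\}$, the map $g|_A$ is admissible, and Proposition~\ref{jordan} applies.
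\end{proof}

\begin{lem}\label{Crel}
For each $s\in M$, the group $G_s$ preserves a $C$-relation on $M\setminus\{s\}$.
\end{lem}

\begin{proof}
As in \cite{AlM}, we obtain the relation from a family of branches. Let $\mathcal U$ consist of the branches which omit $s$, taken over all layers whose support contains $s$. We claim that any $U,U'\in\mathcal U$ are nested or disjoint. By (S1) and (S2), there is a layer $\kappa$ with $s\in Y_\kappa$, and there are points $r,r'$ of $\kappa$, such that $U$ is a union of branches at $r$ and $U'$ is a union of branches at $r'$. Moreover, either $r\neq r'$, or one of $U,U'$ is a single branch at $r=r'$. In the latter case the claim is clear. If $r\neq r'$, let $V,V'$ be the facing branches, and assume by symmetry that $s\in V'$. Then $U'\subseteq V$, and $V$ is contained in or disjoint from $U$. This proves the claim.

Put $C(x;y,z)$ if some member of $\mathcal U$ contains $y,z$ and omits $x$. Axioms (C1) and (C3) are immediate, and (C2) follows from the claim. If $x\neq y$, take a layer separating $\{s,x,y\}$. The branch containing $y$ at the point where these meet lies in $\mathcal U$, omits $x$, and is infinite. This gives (C4) and non-triviality.
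\end{proof}

\subsection{$G$ is a strict limit group}

\begin{prop}\label{islimit}
In the $D$-case $G$ preserves a limit of $D$-relations, and in the $B$-case it preserves a limit of betweenness relations.
\end{prop}

\begin{proof}
Fix a layer $\lambda_0$, and let $J$ be the chain of layers $\lambda\leq\lambda_0$. It has no least element, and the supports $Y_\lambda$ strictly decrease along it. We check Definition~\ref{limit} for these sets and the relations $\sigma_\lambda$. The group $H_\lambda=G_{(M\setminus Y_\lambda)}$ fixes $\lambda$, by Lemma~\ref{rich}(v). So it preserves $\sigma_\lambda$, the markings, $D_\lambda$, and in the $B$-case $B_\lambda$.

Suppose that $\lambda$ separates $\{u,v,z\}$. By Lemma~\ref{rich}(vi) and Proposition~\ref{jordan}, there is a Jordan set $W\subseteq Y_\lambda$ which contains $u,v$ and omits $z$. The directions of $\lambda$ are Jordan sets too. Hence $H_\lambda$ is transitive on $Y_\lambda$ and $2$-transitive on $Y_\lambda/\sigma_\lambda$. It is not $3$-transitive on the latter, because some triple of directions has one member special where they meet. The set $W$ is a direction of a higher layer, so it is a union of directions of $\lambda$ and omits at least two of them. Thus $W/\sigma_\lambda$ is a proper Jordan set for the induced group. This gives (ii).

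Suppose that an $H_\lambda$-congruence on $Y_\lambda$ relates points $u,v$ in different directions. The direction of $v$ is a Jordan set omitting $u$, so it lies in the class of $u$. By transitivity the congruence contains $\sigma_\lambda$, and by $2$-transitivity on directions it is universal. As directions are infinite, (i) follows.

Conditions (iii) and (vi) follow from Lemma~\ref{rich}(iii), and (v) from (S1). Every layer lies above a member of $J$, so $H=\bigcup_{\lambda\in J}H_\lambda$ contains every automorphism supported on a direction. Hence $H$ has proper Jordan sets, and by Lemma~\ref{dense} it has the same orbits on finite tuples as $G$. So (iv) follows from Lemma~\ref{prim}. For (vii), take $i_0$ below both $\lambda_0$ and $\lambda_0^{g^{-1}}$; then $i^g\in J$ for all $i<i_0$. Finally, (viii) is Lemma~\ref{Crel}.
\end{proof}

\begin{prop}\label{none}
The group $G$ preserves no structure of types (i)--(iii) of Theorem~\ref{class}.
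\end{prop}

\begin{proof}
{\em Steiner systems.} Suppose that $G$ preserves a Steiner $n$-system. Take two blocks through a point $x$, and in each of them choose $n$ points other than $x$. By $(\dagger)$, some infinite Jordan set contains $x$ and omits the chosen points. The automorphisms supported on it fix both blocks, so it lies in their intersection, which is finite. This is impossible.

{\em Orders and separation.} Linear and semilinear orders are excluded by $2$-transitivity. Applying three star extensions to $\{u,v\}$, we see that some element of $G$ exchanges $u,v$ and fixes three other points. The automorphism group of a separation relation on five points is dihedral and contains no transposition. So $G$ preserves no separation relation, and hence no circular order.

{\em Betweenness.} Let $B$ be an invariant linear or general betweenness relation. By (B1)--(B3), for each $x$ the condition $\neg B(x;y,z)$ defines a $G_x$-invariant equivalence relation on $M\setminus\{x\}$. Take distinct $x,y,z$ with $B(x;y,z)$. The equivalence relation at $x$ is not universal, and by (B2) the one at $y$ is not equality. As $G$ is transitive, this contradicts Lemma~\ref{prim}.

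{\em $C$-relations.} We show that no non-empty invariant set $C$ of triples of distinct points satisfies (C1)--(C3) for distinct arguments. Otherwise, a suitable double fork on $pq|uv$ has $C(p;q,u)$, $C(u;v,p)$ and $C(u;v,q)$. By (C3), either $C(p;v,u)$ or $C(v;q,u)$. By (C1) and (C2), the first contradicts $C(u;v,p)$ and the second contradicts $C(u;v,q)$.

{\em $D$-relations.} Let $D$ be an invariant $D$-relation. For distinct $x,y,z$, put $C(x;y,z)$ if $D(s,x;y,z)$ holds, where $s$ realises the star extension of $\{x,y,z\}$. By homogeneity this does not depend on $s$, and $C$ is invariant. A point realising the star extension of a $4$-set does so for each $3$-subset. Hence (D1)--(D3) give (C1)--(C3) for distinct arguments, and so $C$ is empty. But take distinct points with $D(x,y;z,w)$, and let $s$ realise their star extension. By (D3), either $D(s,y;z,w)$ or $D(x,y;z,s)$. In both cases $C$ is non-empty, a contradiction.
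\end{proof}

\subsection{Maximal-closed groups}

\begin{lem}\label{high}
Every $3$-transitive group $H$ with $G\leq H\leq\Sym(M)$ is highly transitive.
\end{lem}

\begin{proof}
Suppose not. Jordan sets for $G$ are Jordan sets for $H$, so by Theorem~\ref{three} and Proposition~\ref{none}, $H$ preserves a limit of Steiner systems. Take $n,X_1,X_2$ as in Section 2, and let $\mathfrak b$ be a block of $X_2$ containing $X_1$.

Choose an $n$-set $F\subseteq X_1$. As $H$ is $n$-transitive but not $(n+1)$-transitive, $H_{(F)}$ is intransitive on $M\setminus F$. The Jordan set $M\setminus X_1$ lies in one of its orbits. So there is $x\notin F$ whose $H_{(F)}$-orbit is contained in $X_1$, and hence in $\mathfrak b$.

Since $H_{\{X_2\}}$ is $(n-1)$-transitive on $X_2$ and $n-1\geq2$, it contains an element $h$ with $x^h=x$ and $\mathfrak b^h\neq\mathfrak b$. The $H_{(F^h)}$-orbit of $x$ is contained in $\mathfrak b^h$. By $(\dagger)$, some infinite Jordan set contains $x$ and is disjoint from $F\cup F^h$. It lies in both orbits, and therefore in the finite set $\mathfrak b\cap\mathfrak b^h$. This is a contradiction.
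\end{proof}

\begin{prop}\label{maximal}
Suppose that $K_t=\Sym(N_t)$ for each $t$, and that the sets $N_t$ have distinct sizes. Then $G$ is the automorphism group of the hypergraph $(M,E(\Theta_0))$ for every non-empty $\Theta_0\subseteq\Theta$, and $G$ is maximal-closed.
\end{prop}

\begin{proof}
Let $h$ preserve $E(\Theta_0)$. By Proposition~\ref{recover}, it permutes the layers and preserves their markings, except possibly for types and patterns. By Lemma~\ref{local}, the type of a terminal point is determined by its number of branches, and patterns carry no information. So $h\in G$.

Now let $H\geq G$ be closed. If $H$ is $3$-transitive, then $H=\Sym(M)$ by Lemma~\ref{high}. Suppose that it is not. The $G$-orbits on triples of distinct points are $L_1,L_2,L_3$ and one terminal orbit $E_t$ for each $t$. Permuting coordinates permutes the $H$-orbits, fixes each $E_t$, and permutes the $L_i$ transitively. If no $H$-orbit contains both an $L_i$ and an $E_t$, then $H$ preserves $E(\Theta)$. If some $H$-orbit does, then it contains all three $L_i$, and its complement is a non-empty union of orbits $E_t$. In either case $H$ preserves some $E(\Theta_0)$, so $H=G$.
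\end{proof}

\subsection{Proofs of Theorems~\ref{general} and \ref{main}}

\begin{proof}[Proof of Theorem~\ref{general}]
By Lemma~\ref{prim} and Propositions~\ref{jordan}, \ref{islimit} and \ref{none}, $G(\bK)$ is a strict limit group of the required kind. Parts (a), (b) and (c) are Corollary~\ref{iso}, Proposition~\ref{olig}(i) and Proposition~\ref{maximal} respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) By Henson \cite{henson}, there are $2^{\aleph_0}$ pairwise non-isomorphic countable homogeneous digraphs. Their automorphism groups are closed and oligomorphic. Each such group preserves only finitely many binary relations, so they fall into $2^{\aleph_0}$ permutation isomorphism classes. Let $\bK$ consist of a single one of these groups. Theorem~\ref{general}(a),(b) then gives $2^{\aleph_0}$ closed oligomorphic strict limit groups, pairwise non-isomorphic as permutation groups.

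Each open subgroup of such a group contains the pointwise stabiliser of a finite set. This stabiliser has finitely many double cosets, so it lies in only finitely many subgroups. Hence there are only countably many open subgroups, and only countably many continuous transitive actions up to equivalence. So each topological isomorphism class contains at most countably many of our permutation groups, and (i) follows.

(ii) For non-empty $\Sigma\subseteq\{3,4,5,\dots\}$, take $\bK=(\Sym(k):k\in\Sigma)$. By Proposition~\ref{maximal}, $G(\bK)$ is maximal-closed and is the automorphism group of a $3$-uniform hypergraph. By Theorem~\ref{general}(a), distinct sets $\Sigma$ give non-conjugate groups.

(iii) Take $\Sigma$ finite in (ii), and apply Proposition~\ref{olig}(ii).
\end{proof}

\section{Further questions}

The groups in Theorem~\ref{main}(ii) are oligomorphic only when $\Sigma$ is finite, since each $k\in\Sigma$ contributes an orbit on triples. So we have not obtained the properties in (i) and (ii) simultaneously for uncountably many groups.

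\begin{problem}
Are there uncountably many pairwise non-conjugate strict limit groups which are both oligomorphic and maximal-closed?
\end{problem}

Any invariant structure intended to replace type (iv) of Theorem~\ref{class} must allow for terminal points. Other kinds of ramification point, for instance with several special branches, may be needed as well.

\begin{problem}
Find axioms for infinite stacks, wide enough that every strict limit group for betweenness relations or $D$-relations preserves a model of them.
\end{problem}

Our method does not reach the third kind of limit. The proof of Lemma~\ref{high} shows that a group with property $(\dagger)$ cannot preserve a limit of Steiner systems.

\begin{problem}
Can an oligomorphic Jordan group preserve a limit of Steiner systems?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ad95} S.~A. Adeleke. Semilinear tower of Steiner systems. {\em J. Combin. Theory Ser. A}, 72:243--255, 1995.

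\bibitem{Ad13} S.~A. Adeleke. On irregular infinite Jordan groups. {\em Comm. Algebra}, 41:1514--1546, 2013.

\bibitem{AM96} S.~A. Adeleke and H.~D. Macpherson. Classification of infinite primitive Jordan permutation groups. {\em Proc. London Math. Soc. (3)}, 72:63--123, 1996.

\bibitem{AN} S.~A. Adeleke and P.~M. Neumann. {\em Relations related to betweenness: their structure and automorphisms}. Mem. Amer. Math. Soc. 623, 1998.

\bibitem{AK} L.~Agarwal and M.~Kompatscher. $2^{\aleph_0}$ pairwise nonisomorphic maximal-closed subgroups of $\Sym(\mathbb N)$ via the classification of the reducts of the Henson digraphs. {\em J. Symb. Log.}, 83:395--415, 2018.

\bibitem{ABM} A.~I. Almazaydeh, S.~Braunfeld and H.~D. Macpherson. Omega-categorical limits of betweenness relations and $D$-sets. arXiv:2410.05832, 2024.

\bibitem{AlM} A.~I. Almazaydeh and H.~D. Macpherson. Jordan permutation groups and limits of $D$-relations. {\em J. Group Theory}, 25:447--508, 2022. arXiv:2009.04711.

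\bibitem{BM} M.~Bhattacharjee and H.~D. Macpherson. Jordan groups and limits of betweenness relations. {\em J. Group Theory}, 9:59--94, 2006.

\bibitem{BoM} M.~Bodirsky and H.~D. Macpherson. Reducts of structures and maximal-closed permutation groups. {\em J. Symb. Log.}, 81:1087--1114, 2016.

\bibitem{BWT} D.~Bradley-Williams and J.~K. Truss. On limits of betweenness relations. arXiv:2108.12904, 2021.

\bibitem{BuMo} M.~Burger and S.~Mozes. Groups acting on trees: from local to global structure. {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 92:113--150, 2000.

\bibitem{henson} C.~W. Henson. Countable homogeneous relational structures and $\aleph_0$-categorical theories. {\em J. Symb. Log.}, 37:494--500, 1972.

\bibitem{hodges} W.~Hodges. {\em A shorter model theory}. Cambridge University Press, 1997.

\bibitem{KS} I.~Kaplan and P.~Simon. The affine and projective groups are maximal. {\em Trans. Amer. Math. Soc.}, 368:5229--5245, 2016.

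\bibitem{neumann} P.~M. Neumann. Some primitive permutation groups. {\em Proc. London Math. Soc. (3)}, 50:265--281, 1985.

\bibitem{simon} P.~Simon. {\em A guide to NIP theories}. Lecture Notes in Logic 44, Cambridge University Press, 2015.

\end{thebibliography}
\end{document}
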